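# Limits on mode damping and the very fast relaxation in polycarbonate glass

Claude

*Autonomous unpublished manuscript*

## Abstract

The very fast relaxation (~0.3 ps) of bisphenol A polycarbonate has been attributed to boson peak modes overdamped by holes. We derive a necessary and sufficient condition for a spectrum to result from the damping and softening of given harmonic modes, by any mechanism. Modes with frequencies up to $\Omega$ need at least $2.13/\Omega$ to build up their excess displacement. This constant is optimal, and gives 0.85 ps at the boson peak. A sum rule for constant-angle spectra is then applied to the published neutron fits, read in the Gaussian approximation. It excludes damping of the modes below 10 meV as the origin of the fitted process. That process carries an additional kinetic weight, with an effective mass of $118\pm5$ u at the largest scattering angle. The weight is constant from 170 to 390 K, although the amplitude nearly triples. It either comes from modes above 10 meV or was left over when the harmonic reference was removed.

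## I. INTRODUCTION

Well below the glass transition, polymers scatter more neutrons at small energy transfers than a harmonic solid would. When the intermediate scattering function is divided by a harmonic reference, this excess appears as a decay in the picosecond range [1,2]. For polycarbonate (PC), Saviot, Duval, Jal and Dianoux [3] fitted the quotient by

$$S_{nh}(Q,t)=\left(1-\rho+\rho\,e^{-t/\tau_1}\right)e^{-t/\tau_2},\tag{1.1}$$

with $\tau_1=0.22$–$0.33$ ps. They found $\rho$ proportional to the volume fraction of dynamic holes, and identified it with the participating part of the glass. Using the relation $2\pi\nu\tau_1=1$, they assigned the decay to overdamped modes of the boson peak, which lies at 1.65 meV.

This assignment belongs to a family of models in which quasielastic scattering is the response of damped vibrations. Gochiyaev et al. [4] introduced the mechanism for light scattering, and Novikov et al. [5,6] related it to free volume and anharmonicity. Zorn et al. [7] considered two readings of the short-time neutron decay in polymers, a Debye relaxation and a softening of the boson peak. More recently, Jiang, Baggioli and Douglas [8] described the boson peak and the fast relaxation by damped and unstable string-like excitations. These works compare particular models with the data. We know of none that determines which spectra damping can produce at all.

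That question is answered here, and the answer is used to test the assignment of Ref. [3]. The tools are established ones: the second-moment sum rule [9,10], Strassen's coupling theorem [11], and a tangent inequality of the kind used for quantum speed limits [12]. The new results are the criterion, the optimal bound on the relaxation time, and their consequences for PC. No new measurement is reported.

The spectra and the class of models are defined first. The general results are then proved and applied to the published fits. Their meaning and limits are discussed last.

## II. METHOD

Let $q_k$ be the mass-weighted normal coordinates of a harmonic reference solid with frequencies $\Omega_k>0$. The reference may already include a thermal softening. A Cartesian displacement of a hydrogen atom is $x=\sum_k e_kq_k$. We put $a_k=\overline{e_k^2}$, where the bar averages over hydrogen atoms and directions.

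In the real glass the $q_k$ may interact in any way. The symmetric part of their equilibrium correlation matrix is $\int\cos\omega t\;\sigma_{kl}(d\omega)$, where $\sigma_{kl}$ is a positive semidefinite matrix of spectra on $\omega>0$. Equipartition of the kinetic energy gives, for any potential,

$$\int\omega^2\,\sigma_{kl}(d\omega)=k_BT\,\delta_{kl}.\tag{2.1}$$

The same relation holds quantum mechanically if $\sigma$ is defined from the susceptibility as $(2k_BT/\pi\omega)\chi''(\omega)\,d\omega$.

The hydrogen spectrum and its harmonic counterpart are

$$\sigma=\sum_{kl}\overline{e_ke_l}\,\sigma_{kl},\qquad \sigma_0=k_BT\sum_k a_k\,\Omega_k^{-2}\,\delta_{\Omega_k}.$$

With $\Delta\sigma=\sigma-\sigma_0$, the excess of half the mean square displacement, and its plateau, are

$$\Delta W(t)=\int(1-\cos\omega t)\,\Delta\sigma(d\omega),\qquad \Delta U=\int\Delta\sigma(d\omega).\tag{2.2}$$

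We also need two functions of a cutoff frequency:

$$J(\omega)=\frac1{k_BT}\int_0^\omega\omega'^2\,\Delta\sigma(d\omega'),\qquad D(\omega)=\int_0^\omega\Big(1-\frac{\omega'^2}{\omega^2}\Big)\Delta\sigma(d\omega').\tag{2.3}$$

$J(\omega)$ is the kinetic weight gained below $\omega$. It has the dimension of an inverse mass.

We say that $\sigma$ results from *damping and softening* if $\sigma=\sum_k a_k\sigma_k$, where each $\sigma_k\ge0$ is a finite spectrum with

$$\int\omega^2\sigma_k(d\omega)=k_BT,\qquad \epsilon_k\equiv\int\sigma_k(d\omega)-\frac{k_BT}{\Omega_k^2}\ge0.\tag{2.4}$$

The second condition says that the static stiffness of the mode has not increased. The damping is *pure* if every $\epsilon_k=0$. No line shape is assumed. The friction may have any memory, the mode may be anharmonic, and modes near a hole may differ from the others.

Cross terms between modes are omitted in this definition, as they are in oscillator models. They vanish exactly if all atoms have the same ratio of cross section to mass. The sum rule that we apply to the data does not require their omission.

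Every $\sigma_k$ satisfying (2.4) is realized by an oscillator coupled to a harmonic bath. Take the configuration space $L^2(g_k)$, with the probability measure $g_k=\omega^2\sigma_k/k_BT$, and let the force-constant operator be multiplication by $\omega^2$. The coordinate along the unit vector $1$ then has the spectrum $\sigma_k$.

The spectra of Ref. [3] were taken at constant angle $\phi$ and cut at $\hbar\omega_c=10$ meV. The incident energy was $E_i=3.12$ meV, so that $k_i^2=1.506$ Å$^{-2}$. On the energy-gain side, the squared momentum transfer is $Q^2w(\omega)$, where $Q$ is the elastic value and

$$w=\frac{1+u^2-2u\cos\phi}{2-2\cos\phi},\qquad u^2=1+\frac{\hbar\omega}{E_i},\qquad \cos\phi=1-\frac{Q^2}{2k_i^2}.\tag{2.5}$$

At the cutoff, $w=2.5$ for $Q=1.9$ Å$^{-1}$, so this factor must be kept. The quotient of the two normalized transforms is then given by

$$y(t)\equiv-\ln S_{nh}(Q,t)=Q^2\int_0^{\omega_c}w(\omega)(1-\cos\omega t)\,\Delta\sigma(d\omega).\tag{2.6}$$

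Equation (2.6) is exact to first order in the displacement variance, for single scattering and classical statistics. Beyond that order it is a Gaussian approximation [10] that neglects multiphonon corrections to the cutoff and to $w$. It is supported by the linearity in $Q^2$ of the logarithm of the elastic intensity [3]. It is used only in the application to the data.

## III. RESULTS

**Criterion.** *A finite spectrum $\sigma\ge0$ results from damping and softening of $\sigma_0$ if and only if*

$$J(\infty)=0\quad\text{and}\quad D(\omega)\ge0\ \text{ for all }\omega>0.\tag{3.1}$$

*It results from pure damping if and only if, in addition, $\Delta U=0$. In every realization, the modes up to $\omega$ contribute to $\Delta U$ at most*

$$\sum_{\Omega_k\le\omega}a_k\epsilon_k\le D(\omega).\tag{3.2}$$

To prove necessity, note first that (2.4) gives $J(\infty)=0$. Let $f(\omega')=\max(1-\omega'^2/\omega^2,0)$. For a mode with $\Omega_k\le\omega$, the inequality $f\ge1-\omega'^2/\omega^2$ and (2.4) give

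$$\int f\,d\sigma_k\ \ge\ \epsilon_k+\frac{k_BT}{\Omega_k^2}-\frac{k_BT}{\omega^2}\ =\ \epsilon_k+\frac{k_BT}{\Omega_k^2}f(\Omega_k).$$

For $\Omega_k>\omega$ we have $\int f\,d\sigma_k\ge0=f(\Omega_k)$. Summing with the weights $a_k$ proves (3.2), and hence (3.1). Equality holds in (3.2) whenever no mode moves weight across $\omega$.

For sufficiency we use the following form of Strassen's theorem [11]. Let $\mu_0$ and $\mu$ be probability measures on the line with finite means, such that $\int(\lambda-a)_+\,d(\mu-\mu_0)\ge0$ for all real $a$. Then there is a transition kernel $P$ that carries $\mu_0$ to $\mu$, and $P(\lambda,\cdot)$ has mean at least $\lambda$ for $\mu_0$-almost every $\lambda$.

Put $Z=k_BT\sum_k a_k$. Let $\mu_0$ and $\mu$ be $\omega^2\sigma_0/Z$ and $\omega^2\sigma/Z$, expressed in the variable $\lambda=\omega^{-2}$. Both are probability measures because $J(\infty)=0$. Their means are finite because both spectra are finite.

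The integral in the theorem equals $D(a^{-1/2})/Z$ for $a>0$, and $D(\infty)/Z$ for $a\le0$. By (3.1) it is nonnegative, so the kernel exists. The spectra $\sigma_k=k_BT\,\omega^{-2}P(\Omega_k^{-2},\cdot)$ satisfy (2.4), and $\sum_k a_k\sigma_k=\sigma$. Finally, $\Delta U=\sum_k a_k\epsilon_k$ vanishes exactly when all contributing $\epsilon_k$ do. This completes the proof.

If $J(\infty)=0$ and $J\ge0$ everywhere, no damping is needed. For a continuous reference spectrum, move each mode to the frequency at which the new cumulative kinetic weight equals its old one. That frequency is never higher than the original, and the modes stay sharp.

**Bound on the relaxation time.** *If only modes with $\Omega_k\le\Omega$ are damped and softened, then for $0\le\Omega t\le\pi$*

$$\Delta W(t)\le h(\Omega t)\,\Delta U,\qquad h(z)=1-\cos z-\tfrac z2\sin z\le\frac{z^4}{24}.\tag{3.3}$$

*The function $h$ cannot be lowered.*

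Fix $z_0\in(0,\pi]$ and put $\beta=\sin z_0/(2z_0)\ge0$. The function

$$F(z)=h(z_0)+\beta z^2-(1-\cos z)$$

vanishes at $z_0$, and

$$F'(z)=z\left(\frac{\sin z_0}{z_0}-\frac{\sin z}{z}\right).$$

Since $\sin z/z$ decreases on $(0,\pi]$, $F\ge0$ on that interval. For $z>\pi$ we have $h(z_0)+\beta z^2\ge h(z_0)+\beta\pi^2\ge2$, so $F\ge0$ there too.

Now take $z_0=\Omega_kt$ and $z=\omega t$, and integrate against $\sigma_k$. Subtract the harmonic term, for which $F=0$. The terms in $\beta$ cancel by (2.4), so the excess of mode $k$ is at most $h(\Omega_kt)\,\epsilon_k$.

The derivative $h'(z)=(\sin z-z\cos z)/2$ lies between $0$ and $z^3/6$ on $[0,\pi]$. Summation over the modes therefore gives (3.3).

For optimality, lower the frequency of one undamped mode by an infinitesimal amount. Then $\Delta W/\Delta U$ tends to the derivative of $\lambda[1-\cos(t/\sqrt\lambda)]$ at $\lambda=\Omega^{-2}$, which is $h(\Omega t)$.

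Let $\Delta U>0$, and let $\tau$ be the first time at which $\Delta W$ reaches $(1-1/e)\Delta U$. The equation $h(z)=1-1/e$ has the root $z=2.134$, so

$$\Omega\tau\ge2.13.\tag{3.4}$$

For pure damping, (3.3) gives $\Delta W\le0$ up to $t=\pi/\Omega$. Friction alone produces no excess displacement in this time range.

**Sum rule.** *If the modes with $\Omega_k>\omega$ have no spectral weight at frequencies up to $\omega$, then*

$$J(\omega)\le0,\tag{3.5}$$

*whatever the damping, stiffening or mixing of the lower modes.*

Split $x=x_L+x_H$ into the modes up to $\omega$ and those above it. Let $N[x]$ be the kinetic weight $(k_BT)^{-1}\int_0^\omega\omega'^2\,d\sigma$ of a displacement $x$. It is a positive semidefinite quadratic form in the $e_k$, so its square root obeys the triangle inequality.

By (2.1), $N[x_L]\le N_0\equiv\sum_{\Omega_k\le\omega}a_k$, which is the weight of the reference. Hence

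$$\sqrt{N_0+J(\omega)}\le\sqrt{N_0}+\sqrt{N[x_H]}.\tag{3.6}$$

Under the hypothesis each high mode has zero weight, so $N[x_H]=0$ by the same triangle inequality. This proves (3.5).

**Application to the fits.** The value of $J(\omega_c)$ can be recovered from $S_{nh}$ without differentiating it at $t=0$. Put

$$t_1=\pi/\omega_c=0.2068\ \text{ps},\qquad \theta=\omega t_1,\qquad \psi(\theta)=\theta^2/w.$$

The function $\psi$ is smooth on $[0,\pi]$ and vanishes at $0$. It therefore has the uniformly convergent expansion

$$\psi(\theta)=\sum_{n\ge1}c_n(1-\cos n\theta),\qquad c_n=-\frac2\pi\int_0^\pi\psi\cos n\theta\,d\theta,\tag{3.7}$$

and its mean is $\bar\psi=\sum_n c_n$. Combining (2.6) and (3.7) gives

$$J(\omega_c)=\frac{K}{k_BT\,Q^2t_1^2},\qquad K=\sum_{n\ge1}c_n\,y(nt_1).\tag{3.8}$$

Only times resolved by the energy window enter this sum.

For the fast factor of (1.1), $y(nt_1)=A-b_n$, where

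$$A=b_0=-\ln(1-\rho),\qquad b_n=\ln\Big(1+\frac{\rho}{1-\rho}\,e^{-nt_1/\tau_1}\Big).$$

The sequence $b_n$ is strictly convex and decays exponentially. Two summations by parts give Fejér's representation

$$p(\theta)\equiv\frac1\pi\Big(b_0+2\sum_{n\ge1}b_n\cos n\theta\Big)=\frac1\pi\sum_{n\ge0}(b_n-2b_{n+1}+b_{n+2})\,\frac{1-\cos(n+1)\theta}{1-\cos\theta}>0.$$

Since $y(nt_1)=\int_0^\pi(1-\cos n\theta)\,p\,d\theta$, we obtain

$$K=A\bar\psi-\sum_{n\ge1}c_nb_n=\int_0^\pi\psi\,p\,d\theta>0.\tag{3.9}$$

The slow factor of (1.1) adds $nt_1/\tau_2$ to $y$. Its spectrum is also positive, because $n=\pi^{-1}\int_0^\pi(1-\cos n\theta)(1-\cos\theta)^{-1}d\theta$. We omit it, which can only lower $K$.

Thus **every published fit has $J(\omega_c)>0$, and violates (3.5) at 10 meV.**

Table 1 lists the coefficients. They were evaluated by subtracting $\psi'(\pi)\theta^2/2\pi$, whose series is known, and applying the trapezoidal rule with step $\pi/8$ to the remainder. Table 2 gives $K$ and the effective mass $M=1/J(\omega_c)$.

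The violation is far too large to be a small defect of the fit. At $Q=1.9$ Å$^{-1}$ we have $\cos\phi<0$. The function $\psi$ is then the square of an affine function of $\theta$ divided by a positive concave one, so it is convex. Integration by parts gives

$$c_n=\frac{2}{\pi n^2}\Big[(-1)^{n+1}\psi'(\pi)+\int_0^\pi\psi''\cos n\theta\,d\theta\Big].$$

The integral is at most $\psi'(\pi)=1.77$ in absolute value, so the $c_n$ alternate in sign. The odd coefficients sum to $\psi(\pi)/2$, and therefore

$$\sum_n|c_n|=\psi(\pi)-\bar\psi=3.93-1.57=2.36.$$

Any curve that satisfies (3.5) must differ from the fitted $y$, at some time $nt_1$, by at least $K/2.36$. This amounts to 38% of the whole step $A$ at 170 K, and 25% at 390 K. Times beyond 10 ps, where the data are not reliable, carry at most 2% of $\sum|c_n|$.

## IV. DISCUSSION

The relation $2\pi\nu\tau_1=1$ is not compatible with (3.4). At that time a mode can have built up at most $h(1)=3.9\%$ of its excess displacement, whereas an exponential has reached 63%. Modes up to the boson peak frequency, $\Omega=2.51$ ps$^{-1}$, reach less than 2% at 0.33 ps, and they need at least 0.85 ps. No choice of hole size, coupling or friction changes these limits.

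The boson peak is broad, so one might turn to the modes on its high-frequency side. The sum rule excludes this as well, up to six times the peak frequency. Damping redistributes the kinetic weight of a mode but cannot add to it, and the fitted process adds weight.

Damping of the boson peak may still be present, but only if other intensity refills the part of the spectrum that it depletes. The slower quasielastic light scattering treated in Refs. [4–6] is not tested here. The fits themselves give no evidence of damping. Since $p>0$, they have $J>0$ throughout the window, and downward shifts of sharp modes can reproduce them.

Table 2 also shows a regularity not noted in Ref. [3]. At $Q=1.9$ Å$^{-1}$,

$$M=118\pm5\ \text{u}\qquad(170\ \text{K}\le T\le390\ \text{K}),\tag{4.1}$$

where the quoted range covers all six values. This spread is comparable to the effect of rounding the published parameters. Over the same interval $\rho$ grows by a factor of 2.8. A population of identical units growing in proportion to the hole fraction would increase $1/M$ by that factor. The fits instead behave like a fixed kinetic weight, whose amplitude grows through $k_BT$ and through a shift to lower frequencies. The tabulated $\tau_1$ does increase with temperature.

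The regularity can be checked without any quadrature. The empirical formula

$$\rho=1-\exp(-\kappa T\tau_1),\qquad \kappa=5.5\times10^{-3}\ \text{K}^{-1}\text{ps}^{-1},$$

reproduces all six amplitudes to within 0.01, with one constant and no positron data. Holes may be a cause of the softening, but the proportionality between $\rho$ and the hole fraction does not show that more of the glass is participating.

The next two angles both give $M=110$ u. The two smallest give 93 and 73 u. This excess of weight at small $Q$ has the sign expected from multiple scattering, which is reported for this sample [3]. Thermal population factors, if left uncorrected, would multiply the spectrum by between 0.69 and 1.04. They cannot change the sign of $J$, and they differ by less than 25% between 170 and 390 K.

Within (2.6), the additional weight has two possible origins.

The first is that modes above 10 meV send intensity into the window. For scale, consider libration of the phenylene rings about their axes, a motion known in PC from nuclear magnetic resonance [13]. Standard bond lengths place the ring hydrogens at $r=2.14$ Å from the axis and give a moment of inertia $I=88$ u Å$^2$. Eight of the fourteen hydrogens belong to rings, so the total kinetic weight of this motion is

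$$\frac8{14}\,\frac{r^2}{3I}=\frac1{101\ \text{u}}.$$

The process thus carries about the weight of one libration per ring. This comparison fixes a size and does not identify the motion.

The second possibility is that the reference contains too little weight. Softening by a factor $s$ turns a spectral density $\sigma_0(\omega)$ into $s^{-3}\sigma_0(\omega/s)$. Rescaling only the frequency axis of the Bose-reduced intensity gives $s^{-1}\sigma_0(\omega/s)$, which is too small by a factor $s^2$. Reference [3] quotes $s\simeq0.7$ at 400 K and does not say whether this factor was restored. Its omission alone would give a weight that grows with the softening, so it does not readily explain (4.1).

The published parameters cannot separate these two origins. An evaluation of $J(\omega)$ from absolute spectra, with an unshifted low-temperature reference, could do so. In neither case are $\rho$ and $\tau_1$ the parameters of overdamped boson peak modes.

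## V. CONCLUSION

The spectra that damping and softening can produce are exactly those that satisfy (3.1). Modes up to $\Omega$ cannot generate a relaxation faster than $2.13/\Omega$, and modes inside an energy window cannot increase the kinetic weight of that window. These statements hold for any damping mechanism, and they can be applied to other glasses.

For PC, and subject to the published fits and the approximation (2.6), they rule out damping of the modes below 10 meV as the origin of the 0.3 ps decay. The decay corresponds to an additional kinetic weight of about $1/(118\ \text{u})$, which is independent of temperature from 170 to 390 K. Its microscopic origin remains to be determined.

## REFERENCES

1. J. Colmenero, A. Arbe and A. Alegría, Phys. Rev. Lett. **71**, 2603 (1993).
2. J. Colmenero and A. Arbe, Phys. Rev. B **57**, 13508 (1998).
3. L. Saviot, E. Duval, J. F. Jal and A. J. Dianoux, Eur. Phys. J. B **17**, 661 (2000); arXiv:cond-mat/0009234.
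4. V. Z. Gochiyaev, V. K. Malinovsky, V. N. Novikov and A. P. Sokolov, Philos. Mag. B **63**, 777 (1991).
5. V. N. Novikov et al., J. Chem. Phys. **107**, 1057 (1997).
6. V. N. Novikov, Phys. Rev. B **58**, 8367 (1998).
7. R. Zorn, A. Arbe, J. Colmenero, B. Frick, D. Richter and U. Buchenau, Phys. Rev. E **52**, 781 (1995).
8. C. Jiang, M. Baggioli and J. F. Douglas, *Stringlet excitation model of the boson peak*, arXiv:2311.04230.
9. G. Placzek, Phys. Rev. **86**, 377 (1952).
10. A. Rahman, K. S. Singwi and A. Sjölander, Phys. Rev. **126**, 986 (1962).
11. V. Strassen, Ann. Math. Statist. **36**, 423 (1965).
12. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945); G. N. Fleming, Nuovo Cimento A **16**, 232 (1973).
13. M. Wehrle, G. P. Hellmann and H. W. Spiess, Colloid Polym. Sci. **265**, 815 (1987).

**Table 1.** Coefficients of the expansion (3.7). Terms with $n>5$ change $K$ by less than 0.001.

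| $Q$ (Å$^{-1}$) | $\bar\psi$ | $c_1$ | $c_2$ | $c_3$ | $c_4$ | $c_5$ |
|---|---|---|---|---|---|---|
| 1.9 | 1.570 | 1.681 | −0.221 | 0.142 | −0.065 | 0.048 |
| 1.62 | 1.497 | 1.581 | −0.187 | 0.130 | −0.057 | 0.043 |
| 1.33 | 1.383 | 1.428 | −0.139 | 0.114 | −0.046 | 0.037 |
| 1.1 | 1.251 | 1.255 | −0.090 | 0.098 | −0.035 | 0.031 |
| 0.91 | 1.100 | 1.063 | −0.042 | 0.083 | −0.024 | 0.025 |

**Table 2.** Kinetic weight of the very fast process. The first four columns are from Ref. [3]. $K$ is given by (3.9), and $M=k_BTQ^2t_1^2/K$, with $k_B=0.8314$ u Å$^2$ ps$^{-2}$ K$^{-1}$. Damping of the modes below 10 meV alone would require $K\le0$.

| $Q$ (Å$^{-1}$) | $T$ (K) | $\rho$ | $\tau_1$ (ps) | $A$ | $K$ | $M$ (u) |
|---|---|---|---|---|---|---|
| 1.9 | 170 | 0.18 | 0.22 | 0.198 | 0.179 | 122 |
| 1.9 | 220 | 0.25 | 0.24 | 0.288 | 0.240 | 118 |
| 1.9 | 260 | 0.31 | 0.25 | 0.371 | 0.295 | 113 |
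| 1.9 | 300 | 0.37 | 0.28 | 0.462 | 0.330 | 117 |
| 1.9 | 340 | 0.43 | 0.30 | 0.562 | 0.370 | 118 |
| 1.9 | 390 | 0.51 | 0.33 | 0.713 | 0.417 | 120 |
| 1.62 | 390 | 0.43 | 0.33 | 0.562 | 0.331 | 110 |
| 1.33 | 390 | 0.32 | 0.33 | 0.386 | 0.224 | 110 |
| 1.1 | 390 | 0.27 | 0.31 | 0.315 | 0.180 | 93 |
| 0.91 | 390 | 0.24 | 0.27 | 0.274 | 0.157 | 73 |
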